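\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\AAA}{\mathsf{A}}
\newcommand{\SSS}{\mathsf{S}}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Syl}{Syl}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{thml}{Theorem}
\renewcommand{\thethml}{\Alph{thml}}
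\newtheorem{corl}[thml]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{que}[thm]{Question}

\begin{document}

\title[Normal Sylow subgroups and height zero characters]{Normal Sylow subgroups and height zero characters with cyclotomic values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Moret\'o and Schaeffer Fry proved that a finite group has a normal Sylow $q$-subgroup precisely when $q$ divides no character degree in its principal $p$-blocks for the primes $p\neq q$. They conjectured that it is enough to test the characters of height zero, and also that it is enough to test the characters fixed by certain Galois automorphisms. We deduce both conjectures from a stronger statement: it is enough to test the characters that have height zero and take their values in the $p$th cyclotomic field. We also prove a version relative to a normal subgroup.
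\end{abstract}

\maketitle

\section{Introduction}

By the It\^o--Michler theorem \cite{Mic}, the character degrees of a finite group $G$ are all prime to $q$ exactly when a Sylow $q$-subgroup $Q$ of $G$ is both abelian and normal. Principal blocks detect these two properties separately. Write $B_p(G)$ for the principal $p$-block of $G$. Malle and Navarro \cite{MN21} showed that $Q$ is abelian if and only if the degrees in $B_q(G)$ are prime to $q$. Moret\'o and Schaeffer Fry \cite[Thm.~A]{MS} showed that $Q$ is normal if and only if the degrees in $B_p(G)$ are prime to $q$ for all primes $p\neq q$.

The paper \cite{MS} closes with two conjectural refinements of this normality criterion, which are proved there for solvable groups. One retains only the characters of height zero, and the other only the characters fixed by a certain group of Galois automorphisms. We show that both restrictions can be imposed at once, and that the second can be made much more severe. Let $\QQ_n=\QQ(e^{2\pi i/n})$, and for a prime $p$ put
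\[
\cX_p(G)=\{\chi\in\Irr(B_p(G)) \ :\ p\nmid\chi(1)\ \text{ and }\ \QQ(\chi)\subseteq\QQ_p\}.
\]

\begin{thml}\label{A}
Let $G$ be a finite group and let $q$ be a prime. Then $G$ has a normal Sylow $q$-subgroup if and only if $q\nmid\chi(1)$ for all primes $p\ne q$ dividing $|G|$ and all $\chi\in\cX_p(G)$.
\end{thml}

Equivalently, the primes that divide the degree of some character in $\bigcup_p\cX_p(G)$ are exactly the primes that divide the index of the Fitting subgroup of $G$.

Let $\cJ_p$ be the subgroup of $\Gal(\QQ^{\rm ab}/\QQ)$ generated by the elements of order $p$ that fix every root of unity of $p$-power order. The characters in $\cX_p(G)$ have height zero and are $\cJ_p$-invariant, so we obtain \cite[Conjs.~6.1 and 6.3]{MS}.

\begin{corl}\label{B}
For a finite group $G$ and a prime $q$, the following are equivalent.
\begin{enumerate}
\item $G$ has a normal Sylow $q$-subgroup.
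\item For all primes $p\neq q$, the height zero characters in $B_p(G)$ have $q'$-degree.
\item For all primes $p\neq q$, the $\cJ_p$-invariant characters in $\Irr(B_p(G))$ have $q'$-degree.
\end{enumerate}
\end{corl}

We know of no earlier proof of either conjecture beyond the solvable case. The Galois counterpart for the abelian property was proved by Moret\'o, Rizo and Souza \cite{MRS}. Characters of $p'$-degree with values in $\QQ_p$ were studied by Navarro and Tiep \cite{NT06}, and Giannelli, Mart\'inez and Vallejo \cite[Cor.~B]{GMV26} have recently shown that $\cX_p(G)\neq\{1_G\}$ whenever $p$ divides $|G|$. There are also normality criteria that do not involve blocks. One, due to Navarro and Tiep, uses the $q$-rational characters. Another, due to Malle and Navarro \cite{MN12}, uses the constituents of $(1_Q)^G$. Dolfi, Tiep and Zeng \cite{DTZ} have combined the two. Theorem~\ref{A} contains the first of these criteria, since $\cX_p(G)$ consists of $q$-rational characters for $p\neq q$, but it says nothing about $(1_Q)^G$.

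It is not clear a priori that the hypothesis of Theorem~\ref{A} passes to normal subgroups. In fact the sets $\cX_p(G)$ detect the normal Sylow subgroups of every normal subgroup of $G$, and Theorem~\ref{A} is the case $N=G$, $\pi=\{q\}$ of the following.

\begin{thml}\label{C}
Let $N$ be a normal subgroup of a finite group $G$ and let $\pi$ be a set of primes. Assume that $|\pi|=1$ or that $N$ is $\pi$-separable. Then $N$ has a normal Hall $\pi$-subgroup if and only if, for all primes $p\notin\pi$ dividing $|N|$ and all $\chi\in\cX_p(G)$, the irreducible constituents of $\chi_N$ have $\pi'$-degree.
\end{thml}

We also sharpen the block version of the It\^o--Michler theorem given in \cite[Cor.~B]{MS}.

\begin{corl}\label{D}
A finite group $G$ has a normal abelian Sylow $q$-subgroup if and only if $q$ divides neither the degree of a character in $\cX_p(G)$ with $p\neq q$, nor the degree of a character in $\Irr(B_q(G))$ with values in $\QQ_{|G|_q}$.
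\end{corl}

In \cite{MS} the normality criterion is derived from a theorem on a fixed pair of primes $(p,q)$. That route is not available here, because the height zero version of that theorem is false, for instance for $\SSS_5$ and $(p,q)=(2,3)$ (see \cite[\S6]{MS}). Instead we let $p$ depend on $q$ and on a chief factor of $G$. Our proof uses the classification of finite simple groups, but neither the results of \cite{MS} nor Brauer's height zero conjecture. The reduction to characters of simple groups that extend to their inertia groups follows the pattern of \cite{NT06, MN12, HT, DTZ}. The additional difficulty is to control the block, the height and the field of values at the same time. We do so by means of a congruence that survives both tensor induction and ordinary induction.

In Section~2 we introduce this congruence and construct the characters that we need in the simple groups. Section~3 deals with coprime automorphisms. The main results are proved in Section~4, and Section~5 contains examples and open questions.

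\section{Simple groups}

Our notation follows \cite{Isa, Nav98}. For a prime $p$, we write $\fp$ for the prime ideal of $\mathbb{Z}[e^{2\pi i/p}]$ above $p$, and $G^0$ for the set of $p$-regular elements of $G$. Irreducible characters in different $p$-blocks are orthogonal on $G^0$ (see \cite[Thm.~3.19]{Nav98}). In particular, $\chi\in\Irr(G)$ lies in $B_p(G)$ whenever $\sum_{x\in G^0}\chi(x)\neq0$.

\begin{lem}\label{block}
Let $T\le G$ have $p'$-index. Let $\psi\in\Irr(T)$ have $p'$-degree and values in $\QQ_p$, and assume that $\psi^G$ is irreducible. If $T$ has a $p$-subgroup $R$ such that $\psi(x)\equiv\psi(1) \pmod{\fp}$ for all $x\in\bC_T(R)^0$, then $\psi^G\in\cX_p(G)$.
\end{lem}

\begin{proof}
The number of $p$-regular elements of any finite group is prime to $p$, because those that centralize a given Sylow $p$-subgroup form a $p'$-subgroup. Letting $R$ act on $T^0$ by conjugation, we get
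\[
\sum_{x\in T^0}\psi(x)\equiv\sum_{x\in\bC_T(R)^0}\psi(x)\equiv\psi(1)\,|\bC_T(R)^0|\not\equiv0\pmod{\fp}.
\]
Thus $\sum_{x\in G^0}\psi^G(x)=|G:T|\sum_{x\in T^0}\psi(x)\neq0$, and $\psi^G$ lies in $B_p(G)$. The conditions on its degree and values are clear.
\end{proof}

In the rest of this section and in the next one, $S$ is a nonabelian simple group and $A=\Aut(S)$.

\begin{defn}\label{good}
Let $p$ be a prime dividing $|S|$, let $\theta\in\Irr(S)$, and let $I=A_\theta$ be its inertia group. We call $\theta$ \emph{$p$-good} if
\begin{enumerate}
\item[(a)] $p$ divides neither $\theta(1)$ nor $|A:I|$;
\item[(b)] $\theta$ has an extension $\hat\theta\in\Irr(I)$ with values in $\QQ_p$; and
\item[(c)] $\hat\theta$ can be chosen so that, in addition, $\hat\theta(x)\equiv\theta(1)\pmod{\fp}$ for every $x\in I^0$ that centralizes a Sylow $p$-subgroup of $S$.
\end{enumerate}
\end{defn}

Note that $A$ permutes the $p$-good characters. The goal of this section is the following.

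\begin{thm}\label{simple}
For every prime $q$ dividing $|S|$ there are a prime $p$ dividing $|S|$ and a $p$-good character $\theta\in\Irr(S)$ such that $q\mid\theta(1)$. In particular, $p\neq q$.
\end{thm}

We will often verify (b) and (c) with the next lemma. Its first part is a special case of a result of Navarro and Tiep \cite[\S2]{NT08}.

\begin{lem}\label{crit}
Let $\theta\in\Irr(S)$, $I=A_\theta$ and $P\in\Syl_p(S)$.
\begin{enumerate}
\item If $\theta$ is rational of odd degree, then it has a rational extension to $I$.
\item An extension $\hat\theta$ as in {\rm(b)} satisfies {\rm(c)} if $\bC_I(P)$ is a $p$-group. It also does so if $p\nmid|I:S|$ and $\hat\theta$ lies in $B_p(I)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The character $\theta$ is afforded by a real orthogonal representation of determinant $1$. Each $g\in I$ is induced by an orthogonal matrix that is unique up to sign. As $\theta(1)$ is odd, exactly one choice has determinant $1$. These matrices afford a real extension of $\theta$ with trivial determinant. By Gallagher's theorem it is the only such extension, so it is rational.

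(2) The first assertion is trivial. In the second case, an element $x\in\bC_I(P)$ lies in a class of $I$ whose size $m$ is prime to $p$. Comparing central characters gives $m\hat\theta(x)/\theta(1)\equiv m \pmod{\fp}$.
\end{proof}

\subsection{Sporadic and alternating groups}

\begin{pro}\label{spor}
Theorem~\ref{simple} holds for the sporadic groups and the Tits group.
\end{pro}

\begin{table}[ht]
\footnotesize
\begin{tabular}{|l|l||l|l|}
\hline
$M_{11}$ & $(44,5)$, $(45,2)$ & $Co_3$ & $(5544,23)$, $(8855,2)$\\
$M_{12}$ & $(16,11)^\dagger$, $(45,2)$, $(99,2)$ & $Co_2$ & $(23000,11)$, $(1771,2)$, $(2277,2)$\\
$M_{22}$ & $(280,11)^\dagger$, $(99,2)$ & $Co_1$ & $(27300,23)$, $(1771,2)$\\
$M_{23}$ & $(230,11)$, $(231,2)$ & $He$ & $(6272,17)^*$, $(1275,2)$\\
$M_{24}$ & $(252,23)$, $(1265,2)$ & $Ru$ & $(3276,29)$, $(783,2)$, $(20475,2)$\\
$J_1$ & $(120,19)^\dagger$, $(77,2)$, $(209,2)$ & $O'N$ & $(13376,31)^\dagger$, $(32395,3)$, $(58653,2)$\\
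$J_2$ & $(36,7)^*$, $(175,2)$ & $Fi_{22}$ & $(3080,13)^*$, $(429,2)$\\
$J_3$ & $(324,17)^*$, $(1615,2)$ & $Fi_{23}$ & $(30888,23)$, $(106743,2)$, $(279565,2)$\\
$HS$ & $(22,7)^*$, $(175,2)$, $(231,2)$ & $Fi_{24}'$ & $(249458,3)^*$, $(8671,2)$, $(35873145,2)$\\
$McL$ & $(252,11)^*$, $(9625,2)$ & $HN$ & $(8910,19)^*$, $(133,5)^\dagger$\\
$Suz$ & $(780,11)^*$, $(1001,2)$ & $Ly$ & $(4997664,31)$, $(4226695,2)$\\
${}^2F_4(2)'$ & $(2048,13)^\dagger$, $(325,2)$, $(675,2)$ & $Th$ & $(2572752,5)$, $(30875,2)$\\
\hline
$J_4$ & \multicolumn{3}{l|}{$(1445942610,43)^\dagger$, $(889111,2)$, $(3054840657,2)$}\\
$B$ & \multicolumn{3}{l|}{$(9458750,31)$, $(9287037474,5)$}\\
$M$ & \multicolumn{3}{l|}{$(3879214937598,71)$, $(125510727015275,2)$}\\
\hline
\end{tabular}
\smallskip
\caption{Pairs $(\theta(1),p)$ with $\theta$ a $p$-good character}\label{tspor}
\end{table}

\begin{proof}
Here $|A:S|\le2$. In Table~\ref{tspor}, every prime divisor of $|S|$ divides one of the degrees listed for $S$. For each entry $(m,p)$ we have $p\nmid m$, and the Atlas \cite{Atlas} shows that $\bC_S(P)$ is a $p$-group for $P\in\Syl_p(S)$. It also provides $\theta\in\Irr(S)$ of degree $m$ with the following properties.
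\begin{itemize}
\item For an unmarked entry, $\theta$ is rational. If $A\neq S$, then $m$ is odd, and $\theta$ is $A$-invariant when $p=2$.
\item For an entry marked $\dagger$, the prime $p$ is odd, $\QQ(\theta)\subseteq\QQ_p$ and $A_\theta=S$.
\item For an entry marked $*$, the prime $p$ is odd, and $\theta$ is rational and $A$-invariant. It has multiplicity one in the restriction to $S$ of a permutation character of $A$. The degree of that character is $100$ for $J_2$ and $HS$, and it is $6156$, $275$, $1782$, $8330$, $3510$, $306936$, $1140000$ for $J_3$, $McL$, $Suz$, $He$, $Fi_{22}$, $Fi_{24}'$, $HN$ respectively.
\end{itemize}
In the last case exactly one extension of $\theta$ to $A$ occurs in the permutation character, so it is rational. Together with Lemma~\ref{crit}(1), this shows that in all cases $\theta$ satisfies (a) and has an extension to $I=A_\theta$ with values in $\QQ_p$. If there is a second extension, it differs from the first by a sign character and has the same field of values.

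If $p=2$, then $\bC_I(P)$ is a $2$-group. If $p$ is odd, then $\theta$ lies in $B_p(S)$ by Lemma~\ref{block}, so one of its extensions lies in $B_p(I)$. In both cases Lemma~\ref{crit}(2) applies.
\end{proof}

For the alternating groups we use partitions with a prescribed long hook, as in \cite{GMV19}. The facts on symmetric groups that we need are in \cite{JK}.

\begin{pro}\label{alt}
Theorem~\ref{simple} holds for $S=\AAA_n$ with $n\geq7$.
\end{pro}

\begin{proof}
We have $A=\SSS_n$. If $(n,q)=(10,7)$, take $p=3$ and the restriction of $\chi^{(8,2)}$. This character has degree $35$ and lies in $B_3(\SSS_{10})$, so Lemma~\ref{crit}(2) applies.

In all other cases there is a prime $p\neq q$ with $n/2<p\le n$, since by Ramanujan's form of Bertrand's postulate this interval contains two primes when $n\geq11$. Note that $p\ge5$. Put $a=n-p$. For $-a\le k\le p-1-a$ with $k\ne0$, define
\[
\lambda_k=\begin{cases}(a+k,\ a+1,\ 1^{p-1-a-k})&\text{if }k>0,\\ (a,\ a+k+1,\ 1^{p-1-a-k})&\text{if }k<0.\end{cases}
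\]
Each $\lambda_k$ has $p$-core $(a)$, so $\chi^{\lambda_k}$ lies in $B_p(\SSS_n)$. By the hook formula, its degree is the $p'$-number
\[
d_k=\binom{n}{a}\binom{p-1}{a+k}\frac{|k|}{p-k}.
\]
We choose $k$ so that $q\nmid p-k$ and $q\mid d_k$. If $q\le p-1-a$, take $k=q$. Failing that, if $q\le a$, take $k=-q$. So assume that $q>\max(a,p-1-a)$; in particular $q$ is odd. If $q>p$, then $q$ divides $\binom na$ and any $k\neq p-q$ will do.

Suppose that $q<p$, and put $b=p-q$. Then $2\le b\le a<q$, and $q$ divides $\binom{p-1}{j}$ for $b\le j\le q-1$. If $b<a$, take $k=b-a$, so that $a+k=b$ and $p-k=q+a$. If $b=a$, take $k=1$, so that $p-k=q+a-1$ is prime to $q$. In this last case either $a+1\le q-1$ and $q$ divides $\binom{p-1}{a+1}$, or $a=q-1$, $p+1=2q$ and $q$ divides $\binom na$.

If $\lambda_k$ is not self-conjugate, then $(\chi^{\lambda_k})_S$ is $p$-good by Lemma~\ref{crit}(2), and we are done. Suppose that it is self-conjugate. Then so is its $p$-core, whence $a\le1$ and the diagonal hook lengths of $\lambda_k$ are $(p)$ or $(p,1)$. The two constituents of $(\chi^{\lambda_k})_S$ lie in $B_p(S)$, have inertia group $S$, and take values in $\QQ\big(\sqrt{(-1)^{(p-1)/2}p}\,\big)\subseteq\QQ_p$. So they are $p$-good of degree $d_k/2$, which suffices if $q$ is odd. If $q=2$, then we chose $k=2$. Comparing the first row and column of $\lambda_2$ gives $n=3a+3\le6$, a contradiction.
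\end{proof}

\subsection{Three constructions for groups of Lie type}

Now let $S$ be of Lie type in characteristic $r$, and not the Tits group. Let $t=r^f$ be its field parameter, as in $\PSU_n(t)$, ${}^3D_4(t)$ or ${}^2B_2(t)$. We regard $\AAA_5\cong\PSL_2(4)$, $\AAA_6$, $\PSL_3(2)$, $G_2(2)'$, ${}^2G_2(3)'$ and $\PSU_4(2)$ as $\PSL_2(5)$, $\PSL_2(9)$, $\PSL_2(7)$, $\PSU_3(3)$, $\PSL_2(8)$ and $\PSp_4(3)$ respectively.

Write $S=H'$, where $H=\bH^F$ for a simple algebraic group $\bH$ of adjoint type and a Steinberg endomorphism $F$. Then $A=H\rtimes D$, where $D$ consists of graph-field automorphisms and $|D|$ divides $6f$ (see \cite[\S2.5]{GLS}). Let $H^*=(\bH^*)^{F}$ be the dual group, and put $z=|H:S|=|\bZ(H^*)|$.

The number $|H|_{r'}=|H^*|_{r'}$ is a product of values $\Phi_i(t)$ of cyclotomic polynomials. Let $h$ be the largest index $i$ that occurs:
\begin{itemize}
\item $h=n$ for $A_{n-1}$, and $h=2n$ or $2n-2$ for ${}^2A_{n-1}$ with $n$ odd or even respectively;
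\item $h=2n$ for $B_n$, $C_n$ and ${}^2D_n$, and $h=2n-2$ for $D_n$;
\item $h=6,12,12,12,18,18,30$ for $G_2$, ${}^3D_4$, $F_4$, $E_6$, ${}^2E_6$, $E_7$, $E_8$;
\item $h=4,6,12$ for ${}^2B_2$, ${}^2G_2$, ${}^2F_4$.
\end{itemize}
The order formulas show that $\Phi_h$ occurs exactly once, and that it does not occur for the Levi complement of any proper parabolic subgroup. So $\Phi_h(t)>1$ divides the index of every proper parabolic subgroup of $S$.

Our first construction settles the case $q=r$. Rational extensions of the Steinberg character go back to Schmid \cite{Sch}, and its membership in principal blocks is studied in \cite{Hiss10}.

\begin{lem}\label{st}
The Steinberg character of $S$ is $p$-good for every prime $p$ dividing $\Phi_h(t)$. In particular, Theorem~\ref{simple} holds for $q=r$.
\end{lem}

\begin{proof}
The group $A$ acts on the poset of proper parabolic subgroups of $S$. By the Solomon--Tits theorem, the reduced rational homology of its order complex is concentrated in a single degree $e$, where it affords the Steinberg character $\theta$. This gives a rational extension $\hat\theta\in\Irr(A)$. If $c_k(x)$ is the number of $k$-simplices fixed by $x\in A$, then the Hopf trace formula reads
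\[
(-1)^e\,\hat\theta(x)=-1+\sum_{k\geq0}(-1)^kc_k(x).
\]
Suppose that $x$ centralizes $P\in\Syl_p(S)$. Then $P$ permutes the $k$-simplices fixed by $x$. It fixes none of them, since parabolic subgroups are self-normalizing and no proper one contains $P$. Hence $p\mid c_k(x)$ for all $k$, and $\hat\theta(x)\equiv(-1)^{e+1}\pmod p$. As this applies in particular to $x=1$, the lemma follows.
\end{proof}

The other two constructions use the semisimple character $\chi_s\in\Irr(H)$ attached to a semisimple element $s\in H^*$. Since $\bH$ has trivial centre, we have the following standard facts (see \cite[\S5 and \S10]{DL} and \cite[\S2.6]{GM}).

\begin{enumerate}
\item[(S1)] We have $\chi_s(1)=|H^*:\bC_{H^*}(s)|_{r'}$, and $\chi_s=\chi_{s'}$ if and only if $s$ and $s'$ are conjugate. The values of $\chi_s$ lie in $\QQ_{|s|}$, and its Galois conjugates are the $\chi_{s^k}$ with $k$ prime to $|s|$. An automorphism of $H$ sends $\chi_s$ to $\chi_{s'}$, where $s'$ is the image of $s$ under a dual automorphism \cite[\S2]{NTT}.

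\item[(S2)] The products of $\chi_s$ with the characters of $H/S$ are the $\chi_{sy}$ with $y\in\bZ(H^*)$. Therefore, if $|s|$ is prime to $z$, then $(\chi_s)_S$ is irreducible and has the same inertia group in $A$ as $\chi_s$.

\item[(S3)] The $H$-classes of pairs $(\bT,\lambda)$ such that $\chi_s$ occurs in the Deligne--Lusztig character $R_{\bT}^{\bH}(\lambda)$ correspond to the classes of $F$-stable maximal tori of $\bC_{\bH^*}(s)$. Each such $\lambda$ has order $|s|$. The pairs for which $\bT$ has the largest relative rank correspond to the maximally split tori of $\bC_{\bH^*}(s)$, so they form a single $H$-class.

\item[(S4)] If $s$ is a $p$-element with $p\ne r$, then $\chi_s$ lies in $B_p(H)$ \cite[Cor.~3.4]{Hiss90}.
\end{enumerate}

Fact (S4) includes the Suzuki and Ree groups. Indeed, $\pm\chi_s$ is an average of the characters $R_{\bT}^{\bH}(\lambda)$ in (S3), and by \cite[\S7.6]{Car} the sum of $R_{\bT}^{\bH}(\lambda)$ over $H^0$ is the positive number $|H|/|\bT^F|_p$.

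We also need the Alperin--Dade theorem \cite{Alp, Dad}. It says that if $K\trianglelefteq X$ has $p'$-index and $X=K\bC_X(P)$ for $P\in\Syl_p(K)$, then restriction is a bijection $\Irr(B_p(X))\to\Irr(B_p(K))$.

\begin{lem}\label{cyc}
Let $p$ be a prime not dividing $r|A:S|$ such that $H$ and $H^*$ have nontrivial cyclic Sylow $p$-subgroups. Let $P\in\Syl_p(S)$ and let $s\in H^*$ have order $p$. Then $\theta=(\chi_s)_S$ is $p$-good, and $A_\theta\le H\bC_A(P)$.
\end{lem}

\begin{proof}
By (S1) and (S2), $\theta$ is irreducible of $p'$-degree, and $I=A_\theta$ is the inertia group of $\chi_s$. Choose a pair $(\bT,\lambda)$ of largest relative rank as in (S3). Each element of $A$ is induced by a bijective endomorphism of $\bH$ commuting with $F$, so $I$ permutes these pairs. Hence $I=HJ$, where $J$ is the stabilizer of $(\bT,\lambda)$ in $I$.

The Sylow $p$-subgroup of $\bT^F$ is cyclic, and $J$ fixes its character $\lambda$ of order $p$. So $J$ acts on it by power maps with exponents congruent to $1$ modulo $p$, and therefore centralizes its subgroup $Z$ of order $p$. After conjugating, we may assume that $Z\le P$. By the Frattini argument, $\bC_A(Z)=\bC_H(Z)Y$ with $Y=\bC_A(Z)\cap\bN_A(P)$. Now $Y/\bC_A(P)$ is a $p$-group because it centralizes $Z$. It is also a $p'$-group, because $P$ is an abelian Sylow $p$-subgroup of $A$. Thus $Y=\bC_A(P)$ and $I\le H\bC_A(P)$.

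It follows that $I=H\bC_I(P)$. By (S4) and the Alperin--Dade theorem, $\chi_s$ has a unique extension $\hat\theta$ in $B_p(I)$. Principal blocks are Galois stable, so uniqueness gives $\QQ(\hat\theta)=\QQ(\chi_s)\subseteq\QQ_p$. Now apply Lemma~\ref{crit}(2).
\end{proof}

\begin{lem}\label{def}
A character of $S$ that satisfies {\rm(a)} and {\rm(b)} for $p=r$ is $r$-good. In particular, $(\chi_s)_S$ is $r$-good if the following conditions hold:
\begin{enumerate}
\item $s$ has order $2$ or $3$, this order is prime to $rz$, and $\chi_s(1)$ is odd;
\item every $s'\in H^*$ with $|s'|=|s|$ and $\chi_{s'}(1)=\chi_s(1)$ is conjugate to $s$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $U\in\Syl_r(S)$ be the standard unipotent subgroup. Then $\bN_A(U)/U$ is the group generated by the diagonal and graph-field automorphisms. It acts faithfully, by semilinear maps, on the quotient of $U$ that is the product of the simple root groups. Hence $\bC_A(U)\le U$, and the first assertion follows from Lemma~\ref{crit}(2). Under conditions (1) and (2), facts (S1) and (S2) show that $(\chi_s)_S$ is irreducible, rational, $A$-invariant and of odd $r'$-degree. So Lemma~\ref{crit}(1) gives (b).
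\end{proof}

\subsection{Theorem~\ref{simple} for groups of Lie type}

Let $\ell_d$ denote a prime modulo which $r$ has order $df$. By Zsigmondy's theorem, it exists if $df\geq3$ and $(r,df)\neq(2,6)$. Then $\ell_d\equiv1\pmod{df}$, and $t$ has order $d$ modulo $\ell_d$. For $t=4$ we set $\ell_3=7$.

Suppose that $d\ge3$ and $(t,d)\neq(2,6)$. Then $\ell_d$ is defined, $\ell_d\geq5$, and $\ell_d$ divides neither $f$ nor $t^2-1$. Since $z\le4$ or $z\mid t^2-1$, it does not divide $|A:S|$. Suppose in addition that $\Phi_d$ occurs exactly once in $|H|_{r'}$ and that $h<5d$. Then $\ell_d$ divides no other cyclotomic factor, so the Sylow $\ell_d$-subgroups of $H$ and $H^*$ are cyclic \cite[Thm.~4.10.2]{GLS}. Hence Lemma~\ref{cyc} applies to $p=\ell_d$. It also applies to $p=\ell_1$ for ${}^2B_2(t)$ and ${}^2G_2(t)$, where $f\geq3$ is odd and $\ell_1\geq7$.

For most groups two such primes suffice. The use of a pair of tori of this kind is familiar from \cite{MSW}. As usual, $\PSL_n^\epsilon$ means $\PSL_n$ if $\epsilon=1$ and $\PSU_n$ if $\epsilon=-1$.

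\begin{pro}\label{generic}
Theorem~\ref{simple} holds if $S$ is of Lie type and is none of $\PSL_2(t)$, $\PSL_3^\epsilon(t)$, $\PSp_4(t)$ and ${}^3D_4(t)$.
\end{pro}

\begin{table}[ht]
\footnotesize
\begin{tabular}{|l||c|c||c|c|}
\hline
$S$ & $d_1$ & $c_1$ & $d_2$ & $c_2$\\
\hline
$\PSL_n^\epsilon(t)$, $n\ge4$ & $n^\epsilon$ & $(t^n-\epsilon^n)/(t-\epsilon)$ & $(n-1)^\epsilon$ & $t^{n-1}-\epsilon^{n-1}$\\
$B_n(t)$, $C_n(t)$, $n\geq3$ & $2n$ & $t^n+1$ & $2n-2$ & $(t^{n-1}+1)(t^2-1)$\\
$D_n(t)$, $n\geq5$ odd & $2n-2$ & $(t^{n-1}+1)(t+1)$ & $n$ & $t^n-1$\\
$D_n(t)$, $n\geq4$ even & $2n-2$ & $(t^{n-1}+1)(t+1)$ & $n-1$ & $(t^{n-1}-1)(t-1)$\\
${}^2D_n(t)$, $n\ge4$ & $2n$ & $t^n+1$ & $2n-2$ & $(t^{n-1}+1)(t-1)$\\
$G_2(t)$ & $6$ & $\Phi_6$ & $3$ & $\Phi_3$\\
$F_4(t)$ & $12$ & $\Phi_{12}$ & $8$ & $\Phi_8$\\
$E_6(t)$ & $12$ & $\Phi_3\Phi_{12}$ & $9$ & $\Phi_9$\\
${}^2E_6(t)$ & $18$ & $\Phi_{18}$ & $12$ & $\Phi_6\Phi_{12}$\\
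$E_7(t)$ & $18$ & $\Phi_2\Phi_{18}$ & $14$ & $\Phi_2\Phi_{14}$\\
$E_8(t)$ & $30$ & $\Phi_{30}$ & $24$ & $\Phi_{24}$\\
${}^2B_2(t)$ & $4$ & a divisor of $\Phi_4$ & $1$ & $\Phi_1$\\
${}^2G_2(t)$ & $6$ & a divisor of $\Phi_6$ & $1$ & $\Phi_1$\\
${}^2F_4(t)$ & $12$ & a divisor of $\Phi_{12}$ & $6$ & $\Phi_6$\\
\hline
\end{tabular}
\smallskip
\caption{Here $\Phi_i=\Phi_i(t)$. The symbol $m^\epsilon$ in the $d_i$ columns means $m$ if $\epsilon=1$. If $\epsilon=-1$, it means $2m$, $m/2$ or $m$ according as $m$ is odd, $m\equiv2\pmod 4$ or $4\mid m$.}\label{tlie}
\end{table}

\begin{proof}
By Lemma~\ref{st} we may assume that $q\neq r$. Take $d_1$ and $d_2$ from Table~\ref{tlie}, and assume first that $(t,d_i)\neq(2,6)$ for $i=1,2$. By the remarks above, Lemma~\ref{cyc} applies to $p_i=\ell_{d_i}$. Let $s_i\in H^*$ have order $p_i$. The table gives $c_i=|\bC_{H^*}(s_i)|_{r'}$. For the classical groups this is read from the eigenvalues of $s_i$. For the other groups, $\bC_{H^*}(s_i)$ is a maximal torus of the stated order (see \cite[\S3.5]{GM}).

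In each row, $c_1c_2$ divides $|H|_{r'}$. Since $q$ divides $|H|$, the numbers $c_1$ and $c_2$ cannot both be divisible by $|H|_q$. So $q$ divides $\chi_{s_i}(1)=|H|_{r'}/c_i$ for some $i$, as required.

Six groups with $t=2$ remain. For five of them the same argument works with the following values of $(p_1,c_1;p_2,c_2)$:
\[
\begin{array}{ll}
\SL_6(2):\ (31,31;\,5,45), & \SL_7(2):\ (127,127;\,31,93),\\
\Sp_6(2):\ (7,7;\,5,15),\qquad & \Sp_8(2)\text{ and }\Omega_8^-(2):\ (17,17;\,7,21).
\end{array}
\]
The sixth is $\Omega_8^+(2)$, of order $2^{12}3^55^27$. Lemma~\ref{cyc} with $p=7$ gives a $7$-good character of degree $3^55^2$. There is also a unique irreducible character of degree $175$ \cite{Atlas}. It is rational and $A$-invariant, and hence $2$-good by Lemmas~\ref{crit}(1) and~\ref{def}.
\end{proof}

\begin{pro}\label{small}
Theorem~\ref{simple} holds for $\PSL_2(t)$, $\PSL_3^\epsilon(t)$, $\PSp_4(t)$ and ${}^3D_4(t)$.
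\end{pro}

\begin{proof}
Again we may assume that $q\neq r$. In the last three families, Lemma~\ref{cyc} applies to $p=\ell_h$ and gives a $p$-good character of degree $|H|_{r'}/\Phi_h(t)$. So for these families we may assume that $q$ divides $\Phi_h(t)$.

\smallskip
(I) Let $S={}^3D_4(t)$, so that $h=12$. We use the semisimple classes determined in \cite{DM}. If $t$ is odd, there is one class of involutions $s$, and $\chi_s(1)=t^8+t^4+1$. If $t$ is even, write $t\equiv\eta\pmod3$ with $\eta=\pm1$. There are two classes of elements of order $3$. The odd parts of their centralizer orders are the distinct numbers $(t^6-1)(t-\eta)$ and $(t^2-1)(t^3-\eta)(t^2+\eta t+1)$. For $s$ in the first class, $\chi_s(1)=(t^8+t^4+1)(t+\eta)$. In both cases $\Phi_{12}(t)$ divides $\chi_s(1)$, and $(\chi_s)_S$ is $r$-good by Lemma~\ref{def}.

\smallskip
(II) Let $S=\PSL_3^\epsilon(t)$ with $t\geq3$, so that $\Phi_h(t)=t^2+\epsilon t+1$ and $z\mid3$. If $t$ is odd, then $H^*$ has one class of involutions $s$, with $\chi_s(1)=t^2+\epsilon t+1$. If $t$ is even and $3\nmid t-\epsilon$, then $z=1$ and $H^*$ has one class of elements $s$ of order $3$, with $\chi_s(1)=t^3-\epsilon$. Lemma~\ref{def} settles both cases.

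Now let $t$ be even with $3\mid t-\epsilon$. If $\epsilon=1$, then $f$ is even and we take $p=\ell_2$. If $\epsilon=-1$, then $f\geq3$ is odd and we take $p=\ell_1$. In both cases $p\mid t+\epsilon$ and $p\nmid6f$, and the Sylow $p$-subgroups are cyclic. An element of order $p$ in $H^*$ has a centralizer of order $t^2-1$. So Lemma~\ref{cyc} gives a $p$-good character of degree $t^3-\epsilon$.

\smallskip
(III) Let $S=\PSp_4(t)$ with $t\geq3$, so that $\Phi_h(t)=t^2+1$ and $H^*\cong\Sp_4(t)$. If $t=3$, then $q=2$ is covered by $\ell_4$, so $q=5$. The two characters of degree $5$ have values in $\QQ_3$ and inertia group $S$, and they are $3$-good by Lemma~\ref{def}.

Let $t>3$. There is a prime $p\mid t^2-1$ with $p\nmid2f$ such that $r^i\equiv\pm1\pmod p$ only when $f\mid i$. Namely, take $p=3$ if $f=1$, take $p=7$ if $t=8$, and take $p=\ell_2$ otherwise. Let $\eta=\pm1$ with $p\mid t-\eta$, and let $s\in\Sp_4(t)$ have eigenvalues $\zeta,\zeta^{-1},1,1$ with $\zeta$ of order $p$. Then $\chi_s(1)=(t^2+1)(t+\eta)$ is divisible by $q$ and prime to $p$.

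By the choice of $p$, no nontrivial field automorphism fixes the class of $s$. The remaining elements of $D$, which exist when $r=2$, interchange long and short roots. They do not fix the class of $s$ either, because $\bC_{\bH^*}(s)$ has a single pair of roots. So by (S1) and (S2), the inertia group of $(\chi_s)_S$ is $H$. Since $|A:S|=2f$ is prime to $p$, this character is $p$-good by (S4) and Lemma~\ref{crit}(2).

\smallskip
(IV) Let $S=\PSL_2(t)$ with $t\geq5$, and choose $\eta=\pm1$ with $q\mid t+\eta$. If $t-\eta$ has an odd prime divisor $p\nmid f$, then Lemma~\ref{cyc} gives a $p$-good character of degree $t+\eta$. By Zsigmondy's theorem (with $p=7$ for $t=64$ and $\eta=1$), such a prime exists with two exceptions. The first is $(t,\eta)=(8,-1)$. The second is that $t-\eta$ is a power of $2$, and then $t$ is a prime or $t=9$.

If $(t,\eta)=(8,-1)$, then $q=7$, and Lemma~\ref{def} applied to an element of order $3$ gives a $2$-good character of degree $7$. Now let $t-\eta$ be a power of $2$. If $q=2$, we may replace $\eta$ by $-\eta$, and then neither exception occurs. If $q$ is odd, we use one of the two characters of degree $(t+\eta)/2$, whose values lie in $\QQ(\sqrt{\eta t})\subseteq\QQ_r$. If $t$ is a prime, its inertia group is $S$. If $t=9$, it is rational of degree $5$ and its inertia group has index $2$ in $A$. So it is $r$-good by Lemmas~\ref{crit}(1) and~\ref{def}.
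\end{proof}

By the classification, Propositions~\ref{spor}, \ref{alt}, \ref{generic} and~\ref{small} prove Theorem~\ref{simple}.

\section{Coprime automorphisms}

We need one more result, for the primes that divide $|A|$ but not $|S|$.

\begin{thm}\label{coprime}
Let $q$ be a prime that divides $|A|$ but not $|S|$. Then there are a prime $p$ dividing $|S|$ and a $p$-good character $\theta\in\Irr(S)$ such that $q\nmid|A_\theta|$.
\end{thm}

\begin{proof}
The prime $q$ is odd, so $S$ is of Lie type and is not the Tits group. We keep the notation of Section~2. By \cite[\S2.5]{GLS}, the prime $q$ divides $f$ but not $|H|$, and a Sylow $q$-subgroup of $A$ is generated by a field automorphism. Hence the centralizer in $H$ of any element of order $q$ of $A$ is a group of the same type as $H$ with field parameter $r^{f/q}$.

We have $hf\geq6$. The case $(r,hf)=(2,6)$ would force $S=\PSL_2(8)$ and $q=3$, which divides $|S|$. So there is a prime $p$ modulo which $r$ has order $hf$. Then $p>hf$, so $p$ divides neither $6f$ nor $z$, and $\Phi_h(t)$ is the only cyclotomic factor of $|H|$ that it divides. Thus Lemma~\ref{cyc} gives a $p$-good character $\theta$ with $A_\theta\le H\bC_A(P)$, where $P\in\Syl_p(S)$.

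Suppose that $q$ divides $|A_\theta|$. As $q\nmid|H|$, some element of order $q$ centralizes $P$. Hence $p$ divides $\Phi_i(r^{f/q})$ for some $i\le h$. The order of $r$ modulo $p$ is then at most $hf/q$, a contradiction.
\end{proof}

\section{Proofs of the main results}

We recall tensor induction (see \cite[Ch.~10]{Nav18}). Let $T_1\le T$ have right transversal $x_1,\dots,x_m$, and let $\varphi$ be a character of $T_1$. Then $T$ has a character $\varphi^{\otimes T}$ given by
\begin{equation}\label{tensor}
\varphi^{\otimes T}(g)=\prod_j\varphi(x_jg^{n_j}x_j^{-1}).
\end{equation}
Here the $T_1x_j$ represent the cycles of $g$ on the right cosets of $T_1$, and the $n_j$ are the lengths of these cycles. In particular, $\QQ(\varphi^{\otimes T})\subseteq\QQ(\varphi)$.

\begin{proof}[Proof of Theorem~\ref{C}]
Call a group \emph{$\pi$-closed} if it has a normal Hall $\pi$-subgroup. If $N$ is $\pi$-closed and $p\notin\pi$, then its Hall $\pi$-subgroup lies in $\bO_{p'}(G)$. It is therefore in the kernel of every $\chi\in\Irr(B_p(G))$ by \cite[Thm.~6.10]{Nav98}, and the irreducible constituents of $\chi_N$ have $\pi'$-degree.

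For the converse, let $(G,N)$ be a counterexample with $|G|$ minimal.

\medskip
\emph{Step 1: $G$ has a unique minimal normal subgroup $L$. It lies in $N$, it is not a $\pi$-group, and $N/L$ is $\pi$-closed.}

\medskip
Let $1<K\trianglelefteq G$. Since $\cX_p(G/K)\subseteq\cX_p(G)$, the pair $(G/K,NK/K)$ satisfies the hypothesis, so $NK/K$ is $\pi$-closed. If $G$ had distinct minimal normal subgroups $K_1$ and $K_2$, then $N$ would embed in $NK_1/K_1\times NK_2/K_2$ and would be $\pi$-closed. The remaining assertions follow because $N$ is not $\pi$-closed.

Let $M/L$ be the normal Hall $\pi$-subgroup of $N/L$, so that $M\trianglelefteq G$. If $\chi\in\Irr(G)$ lies over $\Theta\in\Irr(L)$, then $|M:M_\Theta|\,\Theta(1)$ divides the degrees of the irreducible constituents of $\chi_N$. Since $|M:M_\Theta|$ is a $\pi$-number, the hypothesis gives the following.

\begin{quote}
$(*)$\ \ Let $p\notin\pi$ divide $|L|$, and let $\chi\in\cX_p(G)$ lie over $\Theta\in\Irr(L)$. Then $\Theta$ is $M$-invariant and has $\pi'$-degree.
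\end{quote}

\medskip
\emph{Step 2: $L$ is not abelian.}

\medskip
Suppose that $L$ is an elementary abelian $p$-group, so that $p\notin\pi$. By the Schur--Zassenhaus theorem and the Frattini argument, $M=L\rtimes Q$ for a Hall $\pi$-subgroup $Q$ of $N$, and $G=LK$ with $K=\bN_G(Q)$. The subgroup $K\cap L=\bC_L(Q)$ is normal in $G$. It is not $L$, since $Q$ is not normal. So $K\cap L=1$ and $L=[L,Q]$. Moreover, $\bC_K(L)$ is normal in $G$ and does not contain $L$, so it is trivial. Hence $\bC_G(L)=L$.

A Sylow $p$-subgroup of $G$ fixes some nontrivial $\Theta\in\Irr(L)$. Then $T=G_\Theta=L\rtimes K_\Theta$ has $p'$-index in $G$, and $\Theta$ extends to a linear character $\psi$ of $T$ that is trivial on $K_\Theta$. This character has order $p$, and $\psi^G$ is irreducible by the Clifford correspondence. Lemma~\ref{block} with $R=L$ gives $\psi^G\in\cX_p(G)$. But $\Theta$ is not $M$-invariant because $L=[L,Q]$. This contradicts $(*)$.

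\medskip
We now have $L=S_1\times\cdots\times S_n$, where $G$ permutes the nonabelian simple groups $S_i$ transitively, and $\bC_G(L)=1$. Put $S=S_1$ and $A=\Aut(S)$.

\medskip
\emph{Step 3: Let $\theta\in\Irr(S)$ be nontrivial and $p$-good for some prime $p$ dividing $|S|$. After replacing $\theta$ by an $A$-conjugate, there are a set $\Delta\subseteq\{S_1,\dots,S_n\}$ of $p$-power size containing $S$, and a character $\Theta\in\Irr(L)$, with these properties:
\begin{itemize}
\item the component of $\Theta$ on $S$ is $\theta$;
\item the component of $\Theta$ on $S_i$ is nontrivial if and only if $S_i\in\Delta$;
\item some character in $\cX_p(G)$ lies over $\Theta$.
\end{itemize}}

\medskip
Let $P\in\Syl_p(G)$ and $P_1=\bN_P(S)$. Since $p\nmid|A:A_\theta|$, we may assume that $P_1$ fixes $\theta$. Let $x_1=1,x_2,\dots,x_m$ be a right transversal for $P_1$ in $P$, and let $\Delta=\{S^{x_1},\dots,S^{x_m}\}$ be the $P$-orbit of $S$. Let $\Theta\in\Irr(L)$ have component $\theta^{x_j}$ on $S^{x_j}$ and trivial components elsewhere. Then $P$ fixes $\Theta$, so $T=G_\Theta$ has $p'$-index in $G$.

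The group $T$ stabilizes $\Delta$ and is transitive on it. So $x_1,\dots,x_m$ is also a right transversal for $T_1=\bN_T(S)$ in $T$. Conjugation on $S$ defines a homomorphism $T_1\to A_\theta$. Let $\varphi$ be the pullback to $T_1$ of an extension $\hat\theta$ as in Definition~\ref{good}, and put $\psi=\varphi^{\otimes T}$. This character has values in $\QQ_p$. If $g\in T$ normalizes every $S_i$, then \eqref{tensor} becomes
\[
\psi(g)=\prod_{j=1}^m\varphi(x_jgx_j^{-1}).
\]
Taking $g\in L$, we see that $\psi_L=\Theta$. So $\psi$ is irreducible of $p'$-degree $\theta(1)^m$, and $\psi^G$ is irreducible by the Clifford correspondence.

Put $R=P\cap L$ and let $g\in\bC_T(R)^0$. As $R$ meets each $S_i$ nontrivially, $g$ normalizes every $S_i$. Since $R\trianglelefteq P$, each $x_jgx_j^{-1}$ is a $p$-regular element of $T_1$ that centralizes $R\cap S\in\Syl_p(S)$. Condition (c) now gives $\psi(g)\equiv\theta(1)^m=\psi(1)\pmod{\fp}$. By Lemma~\ref{block}, $\psi^G\in\cX_p(G)$.

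\medskip
\emph{Step 4: Conclusion.}

\medskip
Suppose first that some $q\in\pi$ divides $|S|$. As $L$ is not a $\pi$-group, $N$ is not $\pi$-separable, and so $\pi=\{q\}$. Apply Step~3 to a character $\theta$ given by Theorem~\ref{simple}. Then $p\notin\pi$ and $q\mid\Theta(1)$, contrary to $(*)$.

Thus $L$ is a $\pi'$-group, and $M>L$ because $N$ is not a $\pi'$-group. Since $M\trianglelefteq G$, the orbits of $M$ on $\{S_1,\dots,S_n\}$ all have the same size $k$, which is a $\pi$-number.

Suppose that $k>1$. Apply Step~3 to any nontrivial $p$-good character with $p$ dividing $|S|$; one exists by Theorem~\ref{simple}. By $(*)$, the set $\Delta$ is a union of $M$-orbits. So $k$ divides $|\Delta|$, which is a power of $p\notin\pi$. This is impossible.

Hence $M$ normalizes every $S_i$. Let $y\in M$ have prime order $q\in\pi$. As $\bC_G(L)=1$, the element $y$ acts nontrivially on some $S_i$. Replacing $y$ by a $G$-conjugate, we may assume that it acts nontrivially on $S$. Then $q$ divides $|A|$ but not $|S|$. Apply Step~3 to a character $\theta$ given by Theorem~\ref{coprime}. By $(*)$, the element $y$ fixes $\Theta$ and hence $\theta$. This contradicts $q\nmid|A_\theta|$, and completes the proof.
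\end{proof}

\begin{proof}[Proof of Theorem~\ref{A} and Corollary~\ref{B}]
Theorem~\ref{A} is Theorem~\ref{C} with $N=G$ and $\pi=\{q\}$. In Corollary~\ref{B}, each of (2) and (3) implies the condition of Theorem~\ref{A}, and hence (1). Conversely, a normal Sylow $q$-subgroup lies in the kernel of every character in $B_p(G)$ for $p\neq q$, so (1) implies (2) and (3).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{D}]
If $G$ has a normal abelian Sylow $q$-subgroup, then all its character degrees are prime to $q$ by It\^o's theorem. Conversely, assume the condition on degrees. By Theorem~\ref{A}, $G$ has a normal Sylow $q$-subgroup $Q$. Put $\bar G=G/\bO_{q'}(G)$ and identify $Q$ with its image. By \cite[Thm.~10.20]{Nav98}, $\Irr(B_q(G))=\Irr(\bar G)$.

Let $\theta\in\Irr(Q)$. By \cite[Cor.~8.16]{Isa}, it has a unique extension $\hat\theta$ to $\bar G_\theta$ whose determinantal order is a power of $q$. Uniqueness gives $\QQ(\hat\theta)=\QQ(\theta)\subseteq\QQ_{|Q|}$. Thus $\hat\theta^{\bar G}$ is an irreducible character in $B_q(G)$ with values in $\QQ_{|G|_q}$, and so it has $q'$-degree. Hence $\theta$ is linear, and $Q$ is abelian.
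\end{proof}

\section{Further directions}

No prime $p$ can be omitted from Theorem~\ref{A}. To see this, let a group of order $q$ act faithfully and irreducibly on an elementary abelian $p$-group, and form the semidirect product. Its Sylow $q$-subgroups are not normal, and $p$ is the only prime that can detect this. Nor can $\QQ_p$ be replaced by $\QQ$ or by its real subfield, as the Frobenius group of order $21$ shows for $q=3$.

We do not know whether the separability assumption in Theorem~\ref{C} is needed.

\begin{que}
Let $\pi$ be any set of primes. Suppose that the characters in $\cX_p(G)$ have $\pi'$-degree for all $p\notin\pi$. Does $G$ have a normal Hall $\pi$-subgroup?
\end{que}

The assumption was used only in the first paragraph of Step~4. So the answer is affirmative if every simple group of order divisible by primes both in and outside $\pi$ has, for some $p\notin\pi$, a $p$-good character whose degree is not a $\pi'$-number. We have not proved this.

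Finally, one may hope for a common refinement of Theorem~\ref{A} and \cite[Thm.~A]{DTZ}.

\begin{que}
Suppose that $Q\in\Syl_q(G)$ is not normal. Is there a prime $p\neq q$ such that some constituent of $(1_Q)^G$ of degree divisible by $q$ lies in $\cX_p(G)$?
\end{que}

The answer is affirmative for solvable groups. In that case the induction in the proof of Theorem~\ref{C} ends at Step~2, and the character $\psi^G$ constructed there contains the trivial character on restriction to $\bN_G(Q)$.

\end{document}
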